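\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ga}{\gamma}\newcommand{\om}{\omega}\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}\newcommand{\eps}{\varepsilon}
\newcommand{\uo}{\underline\omega}\newcommand{\cN}{\mathcal N}

\title{Gravitational Collapse for Polytropic Gaseous Stars:\\ Multiplicity of Analytic Self-similar Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For each $\ga\in(1,\frac43)$, Guo, Had\v zi\'c, Jang and Schrecker constructed one real-analytic Yahil-type collapsing solution of the gravitational Euler-Poisson system. We show that there is a second one for every $\ga\in[\frac{10}9,\frac65+\delta]$, with some $\delta>0$, and on infinitely many intervals accumulating at $\frac43$. At $\ga=\frac65$ there are exactly two. For some $\ga_*\in[1.1,1.15]$ there are infinitely many.
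\end{abstract}

\tableofcontents

\section{Introduction and the main result}

The core of a collapsing star is expected to approach a self-similar flow, so it is natural to ask how many such flows there are. We show that analyticity, infall and a single sonic point do not single out one flow, or even finitely many.

A radial self-gravitating gas with pressure $\rho^\ga$, $\ga\in(1,\frac43)$, obeys the Euler-Poisson system
\begin{equation}\label{EP}
\partial_t\rho+\partial_r(\rho u)+\frac2r\rho u=0,\qquad
\rho(\partial_tu+u\partial_ru)+\partial_r\rho^\ga+\frac{\rho m}{r^2}=0,
\end{equation}
where $m=4\pi\int_0^r\sigma^2\rho\,d\sigma$. Self-similar solutions have density $(-t)^{-2}\rho(y)$ and velocity $(-t)^{1-\ga}u(y)$, with $y=r/(-t)^{2-\ga}$. In terms of $\om=u/y+2-\ga$ they solve
\begin{equation}\label{SS}
\rho'=\frac{y\rho h}{\ga\rho^{\ga-1}-y^2\om^2},\qquad
\om'=\frac{4-3\ga-3\om}{y}-\frac{\om\rho'}\rho,
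\end{equation}
where $h=2\om^2+(\ga-1)\om+(\ga-1)(2-\ga)-\frac{4\pi\rho\om}{4-3\ga}$. The boundary conditions are
\begin{equation}\label{BC}
\rho(0)>0,\quad \om(0)=\om_F:=\tfrac{4-3\ga}3;\qquad
\rho\sim y^{-\frac2{2-\ga}},\quad\om\to2-\ga\quad\text{as }y\to\infty .
\end{equation}
A zero of the denominator in \eqref{SS} is a \emph{sonic point}. The constant pair $(\frac1{6\pi},\om_F)$ is the \emph{Friedman solution}; it violates the condition at infinity.

\begin{definition}
A \emph{Yahil profile} is a solution of \eqref{SS}--\eqref{BC} that is real-analytic on $[0,\infty)$ and of Yahil-type in the sense of \cite[Definition 1.2]{GHJS}: it has exactly one sonic point, $\rho>0$, and $u<0$ for $y>0$. We denote the number of Yahil profiles by $\cN(\ga)$.
\end{definition}

For $\ga=1$ such a solution was found numerically by Larson \cite{Lar} and Penston \cite{Pen}. Its existence was proved in \cite{GHJ} and its radial stability in \cite{GHJS2}. Yahil \cite{Yah} computed polytropic analogues. The main theorem of Guo, Had\v zi\'c, Jang and Schrecker \cite[Theorem 1.3]{GHJS} gives $\cN(\ga)\ge1$ for every $\ga\in(1,\frac43)$, with a profile that satisfies
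\begin{equation}\label{mono}
\rho'<0,\qquad-\tfrac23y<u<0,\qquad\om'>0\qquad\text{on }(0,\infty).
\end{equation}

Two other kinds of solution are known. Hunter's solutions \cite{Hun} oscillate about the singular static star. Sandine \cite{San1,San2} constructed those with many oscillations for $1\le\ga<\frac65$; his method does not reach $\ga\ge\frac65$. Whitworth and Summers \cite{WS} found numerically continua of isothermal solutions with a weak discontinuity at the sonic point. Our result concerns the analytic Yahil class itself.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that, for every $\ga\in[\frac{10}9,\frac65+\delta]$, there is a Yahil profile with $\rho(0)<\frac1{6\pi}$ whose density has a strict local minimum at $y=0$. Thus $\cN\ge2$ on this interval. Moreover $\cN(\frac65)=2$.
\item[(ii)] There are $\ga_*\in[\frac{11}{10},\frac{23}{20}]$ and $c_0>0$ such that
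\[
\cN(\ga_*)=\infty,\qquad \cN(\ga)\ge c_0|\ga-\ga_*|^{-1/2}\quad\text{for $\ga$ near }\ga_* .
\]
The profiles counted here satisfy $\rho'<0$ and $-\frac23y<u<0$ on $(0,\infty)$.
\item[(iii)] For each integer $n\ge2$, an analytic curve of Yahil profiles, different from those of \cite{GHJS}, bifurcates from the Friedman solution at $\ga_n=\frac43-\frac1{2n}$. If $8n-3$ is prime, then $\cN\ge2$ on an open interval with endpoint $\ga_n$. In particular, $\cN\ge2$ on infinitely many disjoint intervals accumulating at $\frac43$.
\end{enumerate}
\end{theorem}

For $\ga>\frac65$ the new solutions have finite energy, by the decay in Lemma~\ref{right}. We know of no earlier construction of a second smooth solution of \eqref{SS}--\eqref{BC} in this range. The profiles in (ii) have every property asserted in \cite[Theorem 1.3]{GHJS} except $\om'>0$. We determine $\cN(\ga)$ exactly only at $\ga=\frac65$ and $\ga=\ga_*$, and we do not claim that $\cN\ge2$ on all of $(1,\frac43)$.

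\subsection{Methodology}

An analytic solution can cross a sonic point in at most two directions. The solutions of \cite{GHJS,San2} use the Larson-Penston-Hunter (LPH) direction. We use both.

\textbf{Part (i).} As in \cite{GHJ,GHJS}, we shoot from the sonic point towards the origin. We prolong the curve of sonic data past the Friedman point and around the fold where the two directions meet, up to the first resonance. The resonance supplies one end of the shooting argument and the solution of \cite{GHJS} supplies the other.

\textbf{Part (ii).} Shooting in $\ga$ produces a monotone solution whose sonic point has a vanishing eigenvalue. Nearby solutions from the origin end at nodes with a large eigenvalue ratio $1/\eps$. We follow them in complex time and find an analytic crossing each time $1/\eps$ passes near a large odd integer. Smooth crossings of nearly degenerate nodes also underlie the Euler implosions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, where the free parameter is the scaling exponent. Here the scaling is fixed and the parameter is the central density. The use of complex time is borrowed from the theory of delayed loss of stability \cite{Nei}.

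\textbf{Part (iii).} The linearisation about the Friedman solution is hypergeometric and has a polynomial solution at $\ga_n$. The slope of the bifurcating curve is a rational number, which we show to be nonzero by reduction modulo $8n-3$.

Section~\ref{S2} contains the local theory. Sections~\ref{S3} and~\ref{S4} treat the two sides of the sonic point. Section~\ref{S5} analyses the degenerate sonic point, Section~\ref{S6} the bifurcation, and Section~\ref{S7} concludes. The numerical inequalities we need are checked by hand in Appendix~\ref{App}. The results quoted from \cite{GHJS} were proved there with the help of interval arithmetic.

\section{The sonic point}\label{S2}

\subsection{Autonomous formulation}

We use the constants
\[
k=\ga-1,\quad\beta=2-\ga,\quad a=4-3\ga,\quad\la=\frac{7-5\ga}2,\quad\uo=\frac{ka}{3\ga-1},
\]
and the variables
\[
X=\log y,\quad g=\frac{4\pi\rho\om}a,\quad S=\frac{\ga\rho^k}{y^2},\quad w=\om-\om_F,\quad G=S-\om^2 .
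\]
Then $h=g_s(\om)-g$ with $g_s=2\om^2+k\om+k\beta$, and \eqref{SS} becomes
\begin{equation}\label{aut}
\om_X=W:=-3w-\ell,\qquad g_X=-\frac{3w}\om g,\qquad S_X=\Big(\frac{k\ell}\om-2\Big)S,\qquad \ell:=\frac{\om h}G=\frac{\om\rho_X}\rho .
\end{equation}
Every orbit with $\om,g,S>0$ determines a solution of \eqref{SS}, since $\rho$ and $y$ are functions of $(\om,g,S)$. The Friedman orbit is the line $\om=\om_F$, $g=g_s(\om_F)=\frac29$. The condition $u<0$ reads $\om<\beta$. Put
\[
b=(3\ga-1)(\om-\uo),\qquad 2\ka=2a-4\om-(\ga+1)\ell=(\ga+1)W+b,\qquad\Theta=S\om^k .
\]
From \eqref{aut} we obtain
\begin{gather}
G_X=\Big(\frac{k\ell}\om-2\Big)S-2\om W=\Big(\frac{k\ell}\om-2\Big)G-2\om\ka,\qquad\Theta_X=-\frac b\om\Theta,\label{GX}\\
\om W=(k+\om)(\beta-\om)-g-S\ell/\om.\label{mom}
\end{gather}
Finally, let $\Pi(\om)=-A\om^2+B\om-C+D/\om$, where
\[
A=1-\tfrac32k,\quad B=1-\tfrac92k+\tfrac32k^2,\quad C=k(1+\tfrac34k\beta),\quad D=\tfrac14(\ga+1)ka\beta .
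\]

\begin{lemma}
Along any solution,
\begin{equation}\label{ellX}
G\ell_X=G\,\frac{\ell(\ell+2\ka)}\om-\mathcal P,
\end{equation}
where
\[
\mathcal P=\om\ell\big((\ga+1)\ell+2\om+k+6w\big)-3w(k\beta-2\om^2)=\frac{4\om}{\ga+1}\big(\ka^2-\la\ka+\Pi(\om)\big).
\]
For $r\in\mathbb R$ let $U=\ell-rw$ and
\[
P_r(\om)=r\om\big(2\om+k+(6+(\ga+1)r)w\big)-3(k\beta-2\om^2),
\]
so that $\mathcal P=wP_r$ when $U=0$. Then
\begin{equation}\label{bar}
GU_X=w\Big\{rG\Big[5+r-(6+\ga r)\frac w\om\Big]-P_r(\om)\Big\}+MU,
\end{equation}
where $M$ is analytic in $(\om,G,\ell)$ and equals $2\om(2\ka-\la)$ when $G=U=0$. For $r=-3$ we have $P_{-3}=-3k(3\om+1)(\beta-\om)$ and
\begin{equation}\label{WX}
GW_X=3w(\beta-\om)\mathcal B+MW,\qquad\mathcal B:=\frac{aG}\om-k(3\om+1).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $G\ell/\om=h$, using \eqref{GX}, the identity
\begin{equation}\label{hX}
h_X=(4\om+k)W+3wg/\om,
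\end{equation}
and $g=g_s-G\ell/\om$. This gives \eqref{ellX}. The second form of $\mathcal P$ follows on expressing $\ell$ through $\ka$. For \eqref{bar}, write $U_X=\ell_X-rW$ and use $\ell+2\ka=2\om-6w-\ga\ell$ and $\partial_\ell\mathcal P=-2\om(2\ka-\la)$. When $r=-3$, $U=-W$.
\end{proof}

\subsection{Local solutions at the singular points}

The sonic curve $\Sigma=\{G=h=0\}$ is parametrised by the value $\om_0$ of $\om$. An analytic solution can meet $\{G=0\}$ only on $\Sigma$, and there \eqref{ellX} gives
\begin{equation}\label{quad}
\ka^2-\la\ka+\Pi(\om_0)=0 .
\end{equation}
Real roots are denoted by $\ka_1\ge\ka_2$. The root $\ka_1$ gives the smaller value of $\rho'$ and is the LPH branch of \cite{GHJS}. At $\om_0=\om_F$ the roots are $\la-\om_F$ and $\om_F$. The latter belongs to the Friedman solution, and
\begin{equation}\label{nuF}
\la/\om_F=\tfrac52+\tfrac1{2a}>3 .
\end{equation}
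If $\om_F<\om_0<\beta$, then $wP_{-3}<0$, so the roots are real and $W>0$ on the LPH branch.

\begin{lemma}\label{BB}
Let $\ka>0$ solve \eqref{quad}, with $\la/\ka\notin\{3,4,\dots\}$. There is exactly one analytic solution with sonic data $(\om_0,\ka)$. It depends analytically on these data and on $\ga$, and $G_X<0$ at the sonic point.
\end{lemma}

\begin{proof}
By \eqref{GX}, $G$ can serve as independent variable. Then \eqref{aut} and \eqref{ellX} form an analytic system $G\,dY/dG=F(G,Y)$ for $Y=(\om,\ell)$. At the sonic data $F$ vanishes, and $F_Y$ has eigenvalues $0$ and $\la/\ka-2$. Neither is a positive integer. The Briot-Bouquet theorem \cite[Chapter 4]{IKSY} then gives a unique holomorphic solution, holomorphic in parameters.
\end{proof}

Let $\mathcal X=G\,\frac d{dX}$. This vector field is analytic across $\{G=0\}$ and vanishes on $\Sigma$. In the coordinates $(\om,G,H)$, where $H=G\ka$, its linear part at a point of $\Sigma$ is
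\begin{equation}\label{lin}
\dot\om=\frac{2H-bG}{\ga+1},\qquad\dot G=-2\om H,\qquad\dot H=2\om(\Pi G-\la H).
\end{equation}
The eigenvalues normal to $\Sigma$ are $-2\om\ka_i$, with eigenvectors $(G,H)=(1,\ka_i)$.

If $\ka_1>\ka_2>0$, the point has a two-dimensional analytic stable manifold. On it the Poincar\'e-Dulac theorem gives real-analytic coordinates in which, up to a constant time factor,
\begin{equation}\label{PD}
\dot z_1=-z_1,\qquad\dot z_2=-\frac{\ka_1}{\ka_2}z_2+\mu z_1^j .
\end{equation}
One can take $\mu=0$ unless $\ka_1/\ka_2$ is an integer $j$. For ratios near an integer $j\ge2$, the form \eqref{PD} can be reached analytically in parameters. See \cite[\S\S24, 36]{Arn} and \cite[\S\S5, 7]{IY}.

\begin{lemma}\label{origin}
For each $g_0>0$ there is a unique solution with $(\om,g)\to(\om_F,g_0)$ as $y\to0$. It is analytic in $(y^2,g_0,\ga)$, and
\begin{equation}\label{exp0}
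\ell=\om_F(\tfrac29-g_0)S^{-1}+O(y^4),\qquad w=-\tfrac15\ell+O(y^4).
\end{equation}
We call these solutions \emph{regular}. A solution is regular if, as $X\to-\infty$, $\om$ stays in a compact subset of $(0,\infty)$ and $\ell$ decays exponentially.
\end{lemma}

\begin{proof}
In the variables $(\om,g,1/S)$ the system \eqref{aut} is analytic near the line of equilibria $(\om_F,g_0,0)$, where the eigenvalues are $-3,0,2$. The regular solutions are the unstable manifolds of these points, and \eqref{exp0} follows from \eqref{aut}. Under the last hypothesis $\rho$ has a positive limit, and $w_X+3w=-\ell$ forces $w\to0$.
\end{proof}

\section{Solution to the right of the sonic point}\label{S3}

Consider the open set
\[
\mathcal O=\{G<0,\ W>0,\ \om_F<\om<\beta,\ \beta g>2S\}.
\]
These inequalities appear, for LPH solutions, in \cite[Section 3]{GHJS}. On $\Sigma$ we have
\begin{equation}\label{phi0}
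\beta g-2S=k(\beta-\om)(2\om+\beta).
\end{equation}
Hence an LPH solution with $\om_F\le\om_0<\beta$ enters $\mathcal O$ immediately to the right of its sonic point.

\begin{lemma}\label{right}
A solution that enters $\mathcal O$ exists and stays in $\mathcal O$ for all larger $y$. There $\rho'<0$. As $y\to\infty$, $y^{2/\beta}\rho$ has a positive limit and $\beta-\om=O(y^{-1/\beta})$.
\end{lemma}

\begin{proof}
In $\mathcal O$ we have $\ell<0$, so $G$ decreases by \eqref{GX}. The solution therefore continues up to any first exit point. Put $\varphi=g-2S/\beta$. Then
\begin{equation}\label{Rid}
\frac\ell\om=-\frac2\beta+\frac{k(\beta-\om)(1+2\om/\beta)-\varphi}G,\qquad
W=\frac a\beta(\beta-\om)-\om\Big(\frac\ell\om+\frac2\beta\Big).
\end{equation}
So $W\le\text{const}\cdot(\beta-\om)$ up to the exit point, and $\om<\beta$ there. If $W=0$ there, \eqref{WX} gives $W_X>0$, which is impossible. If $\varphi=0$ there, then $\ell/\om<-2/\beta$ and
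\[
\big(\log(g/S)\big)_X=a/\om-1-k\ell/\om>(a-\beta+2k)/\beta=0,
\]
which is also impossible. So there is no exit.

Now $\om$ increases, and $g,S$ decay exponentially in $X$. By \eqref{mom}, $\om\to\beta$ exponentially. By \eqref{Rid}, $\ell/\om\to-2/\beta$ exponentially, which gives the claim for $\rho$. Then \eqref{mom} yields $(\beta-\om)_X\le-(\beta-\om)/\beta+O(y^{-2/\beta})$, which gives the last claim.
\end{proof}

We also need sonic points with $\om_0<\om_F$. The following lemma is proved in Appendix~\ref{App}.

\begin{lemma}\label{ineq1}
There is $\delta>0$ such that, for $\ga\in[\frac{10}9,\frac65+\delta]$ and $\om_-:=\om_F(1-\frac a4)$:
\begin{enumerate}
\item[(a)] $\Pi_\om<0$ on $(0,\om_F]$, and $\Pi(\om_-)>\la^2/4$;
\item[(b)] if $\om_-<\om_0<\om_F$, every real root of \eqref{quad} has $\ell<0$;
\item[(c)] $\uo<\om_-$ and $\big(\uo^2+\frac ka\uo(3\uo+1)\big)\uo^k<\om_-^{\ga+1}$.
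\end{enumerate}
\end{lemma}

For such $\ga$ and for $\ka\in[\frac\la3,\la-\om_F]$, part (a) shows that \eqref{quad} has a unique solution $\om_0(\ka)\in(\om_-,\om_F]$. It equals $\om_F$ only for $\ka=\la-\om_F$.

\begin{proposition}\label{right2}
For $\frac\la3<\ka<\la-\om_F$, the analytic solution with data $(\om_0(\ka),\ka)$ enters $\mathcal O$, and until then it satisfies $G<0$ and $\om\le\om_F$. As $\ka\downarrow\frac\la3$, the value of $\ka_X$ at the sonic point tends to $+\infty$.
\end{proposition}

\begin{proof}
Let $r$ be the value of $\ell/w$ at the sonic point. Then $r>0$ by Lemma~\ref{ineq1}(b), and $P_r(\om_0)=0$. The polynomial $P_r$ has positive derivative for $\om>\om_F/2$. Differentiating \eqref{bar} at the sonic point gives
\[
-2\om(3\ka-\la)U_X=w\Big\{rG_X\Big[5+r-(6+\ga r)\frac w\om\Big]-P_r'(\om)W\Big\}>0,
\]
because $w<0$, $G_X<0$ and $W>0$. Thus $U_X<0$. The right side has a positive limit as $\ka\downarrow\frac\la3$, so $U_X\to-\infty$ and $\ka_X\to+\infty$.

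We claim that $U<0$ and $G<0$ persist while $\om<\om_F$. They imply $\ell<0$ and $W>(3+r)|w|$, so $G$ decreases and $\om$ increases. At a first zero of $U$, the braces in \eqref{bar} would be negative, giving $U_X<0$. This proves the claim.

In this range $h=G\ell/\om>0$, so $g<g_s$, and \eqref{hX} gives
\[
h_X>\frac{|w|}\om\big(r\om(4\om+k)-3(k\beta-2\om^2)\big)>\frac{|w|}\om P_r(\om)>0 .
\]
Hence $W\ge\om h/|G|\ge h/\om$ is bounded below, and $\om$ crosses $\om_F$ at finite $X$ with $W>0$. Meanwhile $g$ has increased and $S$ has decreased, so $\beta g>2S$ by \eqref{phi0}.
\end{proof}

\section{Solution to the left of the sonic point}\label{S4}

\subsection{A profile with an underdense core}

Let $\bar\om\in(\om_F,\beta)$ be the sonic value of $\om$ for the profile of \cite{GHJS}. We use the following result \cite[Lemma 4.11, Proposition 4.14]{GHJS}:

\smallskip\noindent
(Y) \emph{For $\om_0\in(\om_F,\bar\om)$, the LPH solution continued to the left reaches $\om=\om_F$ at some $y>0$, with $G>0$ and $W>0$ up to and including that point.}

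\begin{proposition}\label{hollow}
For $\ga\in[\frac{10}9,\frac65+\delta]$ there is a Yahil profile with $g_0<\frac29$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the arc of sonic data made of $(\om_0(\ka),\ka)$, $\frac\la3<\ka\le\la-\om_F$, followed by the LPH data with $\om_F\le\om_0<\bar\om$. Lemma~\ref{BB} applies along $\mathcal A$, and by Section~\ref{S3} all these solutions enter $\mathcal O$ to the right.

By Lemma~\ref{ineq1}(c) we can fix $\om_\flat\in(\uo,\om_-)$ for which the second inequality in (c) holds with $\om_\flat$ in place of $\uo$. Set
\[
\mathcal U=\{\om_\flat<\om<\om_F,\ G>0\}.
\]
Going left, each solution enters $\mathcal U$, either at once or by (Y). We follow it as a backward orbit of $\mathcal X$. By \eqref{GX}, $\Theta$ increases in this direction, so $\Theta>\om_-^{\ga+1}$.

\emph{Step 1: Exits from $\mathcal U$ are transversal.} On $\{G=0\}$ we have $\mathcal XG=(\ga+1)\om^2h$, which is nonzero because an orbit cannot reach a zero of $\mathcal X$ in finite time. On $\{w=0,\ G>0\}$ we have $W\ne0$, since the orbit is not the Friedman orbit. Suppose that $W=0$ on first reaching $\om=\om_\flat$. Then $W_X\ge0$, so $\mathcal B\le0$ by \eqref{WX}. This says $S\le\om_\flat^2+\frac ka\om_\flat(3\om_\flat+1)$, contradicting the lower bound on $\Theta$.

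Let $\mathcal A_1$ be the set of data whose orbit exits through $\om=\om_\flat$, and $\mathcal A_2$ the set whose orbit exits through $G=0$ or $w=0$. The bound on $\Theta$ gives $G>0$ when $\om=\om_\flat$. So these sets are disjoint and open.

\emph{Step 2: An orbit that never exits is regular.} Suppose that $X$ stayed bounded. Then $g$ and $\Theta$ converge, and $G\to0$. So the orbit converges in backward time to a point of $\Sigma$ with $\om_0\le\om_F$. There $\Pi>0$, so both normal eigenvalues have negative real part, and such convergence is impossible. Hence $X\to-\infty$. Now $g$ stays bounded while $\Theta$, and so $G$, grows exponentially. Thus $\ell$ decays exponentially and Lemma~\ref{origin} applies. Since $w<0$, we have $g_0<\frac29$ by \eqref{exp0} and uniqueness.

\emph{Step 3: $\mathcal A_2$ is not empty.} Let $\ka=\ka_2\downarrow\frac\la3$, so that $\ka_1/\ka_2\uparrow2$. Use \eqref{PD} with $j=2$, scaled so that, uniformly,
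\[
G=z_1+z_2+O(|z|^2),\qquad H=\ka_2z_1+\ka_1z_2+O(|z|^2).
\]
The analytic solution is a parabola $z_2=\alpha z_1^2$. Along it, $d\ka/dG=(\ka_1-\ka_2)\alpha+O(1)$ at the sonic point. By Proposition~\ref{right2}, $\alpha\to-\infty$. Thus $G>0$ for small $z_1>0$, while $G<0$ at $z_1=2/|\alpha|$. The orbit therefore exits through $G=0$.

\emph{Step 4: $\mathcal A_2\neq\mathcal A$.} Along the profile of \cite{GHJS}, $\Theta\to\infty$ as $y\to0$. So for $\om_0$ close to $\bar\om$, the orbit enters $\mathcal U$ with $W>0$ and with $\Theta$ so large that $G>0$ and $\mathcal B>0$ from then on. At a first zero of $W$ we would have $W_X\ge0$, whereas \eqref{WX} gives $W_X<0$. So $\om$ cannot return to $\om_F$.

Since $\mathcal A$ is connected, some datum lies in neither $\mathcal A_1$ nor $\mathcal A_2$. By Step 2 and Section~\ref{S3}, its solution is a Yahil profile.
\end{proof}

\subsection{A monotone profile with a degenerate sonic point}

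The next lemma is also proved in Appendix~\ref{App}.

\begin{lemma}\label{ineq2}
For $k\in[\frac1{10},\frac3{20}]$, $\Pi$ has exactly one positive zero $\om_d$. It satisfies $\Pi_\om(\om_d)<0$ and $\frac a2<\om_d<\beta$. If $k=\frac1{10}$ then $0.56<\om_d<0.57$, and if $k=\frac3{20}$ then $\om_d<0.3$. Moreover, at $\om=\om_d$,
\begin{equation}\label{cdef}
c:=\frac{\la^2}{\Pi_\om^2}\Big[|\Pi_\om|\Big(\frac1\om+\frac1{\om-\uo}\Big)-\Pi_{\om\om}\Big]+\frac{2\la}b+\frac\la{|\Pi_\om|}\Big[2-\frac{2(2\om-a)^2}{\om b}\Big]-6>0 .
\end{equation}
\end{lemma}

At $\om_0=\om_d$ we have $\ka_1=\la$ and $\ka_2=0$. We call this point of $\Sigma$ \emph{degenerate}.

\begin{proposition}\label{gstar}
For some $\ga_*\in[\frac{11}{10},\frac{23}{20}]$, the LPH solution through the degenerate point is regular, and $G,W,w>0$ to the left of the sonic point.
\end{proposition}

\begin{proof}
Follow the solution to the left. While $W>0$ and $w>0$, we have $\ell<0$, $S_X<-2S$ and $G_X<0$, so the solution continues with $G>0$. The functions $w$ and $W$ cannot vanish together, since the orbit is not the Friedman orbit.

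Let $I_1$ be the set of $k\in[\frac1{10},\frac3{20}]$ for which $w$ vanishes first, and $I_2$ the set for which $W$ does. Clearly $I_1$ is open. At a first zero of $W$ we have $W_X\ge0$. If $W_X=0$, then $\mathcal B=0$, and \eqref{WX} gives $GW_{XX}=3w(\beta-\om)aG_X/\om<0$. This contradicts $W>0$ to the right. (This is a short form of \cite[Lemma 4.13]{GHJS}.) So the zero is simple and $I_2$ is open.

\emph{The endpoint $k=\frac3{20}$ is not in $I_2$.} Take $r=-5$, so $U=2w-W$. Here
\[
P_{-5}=\tfrac{79}4\om^2-\tfrac{245}{48}\om-\tfrac{153}{400}<0\qquad\text{on }[0,0.3].
\]
At the sonic point, $\ell=-5w$ therefore lies strictly between the two roots of $\mathcal P$, so $U<0$ there. At a zero of $U$ with $w>0$, \eqref{bar} gives $GU_X=w\{5(6-5\ga)Gw/\om-P_{-5}\}>0$. So $W>2w$ persists to the left while $w>0$.

\emph{The endpoint $k=\frac1{10}$ is not in $I_1$.} Take $r=-4$, so $U=w-W$. At the sonic point $W<0.14<w$. At a zero of $U$,
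\[
GU_X=-w\Big\{4G\Big(\frac{28}{75\om}-\frac35\Big)+7.6\om^2-2.64\om-0.27\Big\}.
\]
While $W,w>0$ we have $\om<0.57$ and $G>0.31-\om^2$. So the expression in braces exceeds
\[
0.46/\om-1.014-4.134\om+10\om^2\ge10\om^2-7.01\om+1.286>0,
\]
where we used $1/\om\ge5-6.25\om$. So $W<w$ persists to the left, and $w$ cannot vanish first.

By connectedness, some $k$ lies in neither set. For this $k$, $\ell<-3w$ gives
\[
\big(\log(g/S)\big)_X\ge2-3\beta w/\om=a(\beta-\om)/\om .
\]
Hence $g/S$, $1/S$ and $\ell$ decay exponentially as $X\to-\infty$, and Lemma~\ref{origin} applies.
\end{proof}

Let $y_*$ be the sonic point of this solution and $g_0^*>\frac29$ its parameter. Let $m(y;g_0)=y^3g$ be the mass profile of the regular solutions at $\ga=\ga_*$.

\begin{lemma}\label{trans}
The function $\partial_{g_0}m(\cdot\,;g_0^*)$ does not extend analytically to $y_*$.
\end{lemma}

\begin{proof}
In Lagrangian coordinates $(t,m)$, the linearisation of \eqref{EP} for the displacement $\xi$ has the form
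\[
\xi_{tt}=\partial_m(\mathcal K\xi_m)+\mathcal V\xi,\qquad\mathcal K=(4\pi r^2\rho c_s)^2,\quad c_s^2=\ga\rho^k .
\]
By time translation, $\xi=u$ is a solution. So for any solution, $\chi=\xi/u$ satisfies $\partial_t(u^2\chi_t)=\partial_m(\mathcal Ku^2\chi_m)$.

Our variation has $\chi=(-t)\phi(y)$ with $\phi=\partial_{g_0}m/(m'|u|)$. This function is analytic on $[0,y_*)$ and $\phi(0)>0$. Put $v=y\om$ and $V=m'u^2$. On functions of $y$ we have $(-t)\partial_t=v\partial_y$, and $m'v=am$. The equation thus becomes
\begin{equation}\label{psi}
\psi'=(6-5\ga)V(\phi-v\phi'),\qquad\psi:=V\big((c_s^2-v^2)\phi'+v\phi\big).
\end{equation}
Equivalently,
\[
(c_s^2-v^2)\phi'=\psi/V-v\phi,\qquad(c_s^2-v^2)\psi'=(6-5\ga)(Vc_s^2\phi-v\psi).
\]
Since $\ga_*<\frac65$ and $\psi(0)=0$, \eqref{psi} shows that $\phi,\psi>0$ for small $y>0$. The off-diagonal coefficients of the system are positive, so $\phi,\psi>0$ on $(0,y_*)$.

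Suppose that $\phi$ is analytic at $y_*$, and evaluate \eqref{psi} there. Since $(c_s^2-v^2)'=-2v\la$, the terms in $\phi'$ cancel. What remains is $2V(k+vu'/u)\phi=0$. By \eqref{mom}, and since $\ell=-(4\om+k)/(\ga+1)$ at $y_*$,
\[
k+\frac{vu'}u=\frac{g_s+\om\ell}{\beta-\om}>0 .
\]
Hence $\phi(y_*)=\psi(y_*)=0$. Just to the left of $y_*$ we then have $\phi'<0$, so $\psi'>0$ by \eqref{psi}, and $\psi<0$. This is a contradiction.
\end{proof}

\section{Passage near the degenerate sonic point}\label{S5}

In this section $\ga$ is close to $\ga_*$, and all estimates are uniform in $\ga$.

\subsection{Normal form}

\begin{lemma}\label{NFlem}
Near the degenerate point there are analytic coordinates $(s,p,q)$ and an analytic function $f>0$, depending analytically on $\ga$, in which $\mathcal X/f$ reads
\begin{equation}\label{NF}
\dot s=-s+pF_1,\qquad\dot p=p(q+pF_2),\qquad\dot q=p .
\end{equation}
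Here $F_1,F_2$ are analytic, $F_1(0)=0$, and $F_2(0)$ is the number $c>0$ of \eqref{cdef}. The LPH solutions are the lines $p=0$, $q=\text{const}$. Moreover
\begin{equation}\label{GH}
G=-\alpha_1s-\alpha_2p,\qquad H=-\alpha_3s-\alpha_4p,
\end{equation}
with analytic $\alpha_i$ such that $\alpha_1,\alpha_2,\alpha_3>0$ and $\alpha_4(0)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Coordinates.} By Lemma~\ref{BB}, the LPH solutions fill an analytic surface. Choose coordinates in which they are the stated lines, $\Sigma=\{s=p=0\}$, and $q=-\ka_2/\ka_1$ on $\Sigma$. This is possible because $\Pi_\om\neq0$. Divide $\mathcal X$ by a function $f$ such that $\dot s=-s$ on $\{p=0\}$; then $f=2\om\ka_1$ on $\Sigma$.

We obtain $\dot s=-s+pF_1$, $\dot p=pB_1$ and $\dot q=pB_2$, with $B_1(0,0,q)=q$. Also $B_2(0)\ne0$, because \eqref{lin} has rank two when $b\neq0$. Now make four substitutions in turn.
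\begin{itemize}
\item Replace $p$ by $pe^{\sigma(s,q)}$, where $s\sigma_s=B_1(s,0,q)-q$. Then $B_1=q+O(p)$.
\item Writing $B_2(s,0,q)=\sum b_j(q)s^j$, replace $q$ by $q+p\sum_{j\ge1}b_j(q)s^j/(j-q)$. Then $B_2=b_0(q)+O(p)$.
\item Replace $p$ by $\dot q$. This gives \eqref{NF}.
\item Replace $s$ by $s-F_1(0)p$. Then $F_1(0)=0$.
\end{itemize}

\emph{Step 2: The value of $F_2(0)$.} Write $\tilde c=F_2(0)$. The equations $s=pF_1-p\,ds/dq$ and $dp/dq=q+pF_2$ have a formal power series solution
\[
p=\tfrac12q^2+\tfrac{\tilde c}6q^3+\dots,\qquad s=O(q^3).
\]
Along it, the form $dt=dq/p$ has residue $-2\tilde c/3$. We compute this residue again in the original variables.

We have $p\,dg/dq=\dot g=-3wgG/(\om f)$, and $dg/dq\neq0$ because $g=g_s(\om)$ on $\Sigma$. So $G$ vanishes to exactly second order, and $dT=G\,dt/(\om f)=dX/\om$ defines a formal coordinate $T$. With $E=-G/\om^2$, \eqref{GX} and \eqref{ellX} give
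\[
\om_T=\frac{\om(2\ka-b)}{\ga+1},\qquad E_T=2\ka(1-E),
\]
\[
E\ka_T=-2(\ka^2-\la\ka+\Pi)-E\Big(2\om_T+\frac{\ga+1}2\ell(\ell+2\ka)\Big).
\]
Write $\ka=e_1T+e_2T^2+\dots$ and $\om=\om_d+\om_1T+\om_2T^2+\dots$. Then $E=e_1T^2+\frac23e_2T^3+\dots$, and, with coefficients evaluated at $\om_d$,
\[
\om_1=-\frac{\om b}{\ga+1},\qquad\la e_1=\Pi_\om\om_1>0,\qquad2\om_2=\om_1^2\Big(\frac1\om+\frac1{\om-\uo}\Big)+\frac{2\om e_1}{\ga+1},
\]
\[
2\la e_2=3e_1^2+2\Pi_\om\om_2+\Pi_{\om\om}\om_1^2+e_1\Big(2\om_1+\frac{2(2\om-a)^2}{\ga+1}\Big).
\]
Also $f/\om=2\ka_1(\om)+O(T^2)=2\la-2e_1T+O(T^2)$. So $dt=-(f/\om)\,dT/E$ has residue $2+4\la e_2/(3e_1^2)$. Hence $\tilde c=-3-2\la e_2/e_1^2$, which is \eqref{cdef}.

\emph{Step 3: Signs.} Both $G$ and $H$ vanish on $\Sigma$, so they have the form \eqref{GH}. On the formal solution, $G=-\om_d^2e_1T^2+\dots$ and $H=O(T^3)$. Thus $\alpha_2(0)>0$ and $\alpha_4(0)=0$. The $s$-axis is tangent to $(G,H)=(1,\la)$, so $\alpha_3(0)=\la\alpha_1(0)\ne0$. Finally we choose the sign of $s$.
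\end{proof}

\subsection{Continuation in complex time}

\begin{proposition}\label{complex}
Fix a sufficiently small $s_0>0$ and any $K>0$. Let $z=(s,p,q)$ solve \eqref{NF} with $z(0)=(-s_0,p_0,q_0)$, where $p_0<0$ and $|q_0|\le K|p_0|$. The following hold as $p_0\to0$.
\begin{enumerate}
\item[(a)] As $t\to+\infty$, $z(t)\to(0,0,-\eps)$. Here $\eps^2=(2+o(1))|p_0|$, and $\eps>0$ depends continuously on the data.
\item[(b)] The solution extends holomorphically to $\{\Re t\ge0,\ 0\le\Im t\le\pi/\eps\}$, and $(s+s_0e^{-t},p,q)=o(1)$ uniformly there.
\item[(c)] If $s(i\pi/\eps)$ is real, then $z(t)=Z(e^{-\eps t})$, where $Z$ is real-analytic on $[-1,1]$. The $p$-component of $Z$ vanishes only at $0$, and this zero is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Proof of (a).} For real $t$, $p$ stays negative, so $q$ decreases and $dp/dq=q+pF_2$. Integrating, $p$ reaches $0$ at $q=-\eps$ with $\eps$ as stated, and $s=-s_0e^{-t}+O(\eps^2)$. The limit is a normally attracting point of $\Sigma$, so it depends continuously on the data.

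\emph{Proof of (b).} Define $e$ and $\eta$ by
\[
p=\tfrac12(q^2-\eps^2)(1+e),\qquad\eta=\frac{\eps+q}{\eps-q}.
\]
Then $q^2-\eps^2=-4\eps^2\eta/(1+\eta)^2$, and
\begin{equation}\label{eeq}
\dot\eta=-\eps\eta(1+e),\qquad\frac d{dt}\big[(q^2-\eps^2)e\big]=2F_2p^2 .
\end{equation}
On the real orbit $0<\eta\le1+O(\eps)$. Integrating the second equation from $q=-\eps$ gives $e=O(\eps)$ there.

Fix $t_0\ge0$, let $\eta_0=\eta(t_0)$, and solve \eqref{NF} along $t=t_0+i\tau$, $0\le\tau\le\pi/\eps$. As long as $z$ stays small,
\begin{equation}\label{seq}
s(t_0+i\tau)=s(t_0)e^{-i\tau}+O\Big(\int_0^\tau|p|\Big).
\end{equation}
It therefore suffices to show that $p$, $q$ and $\int|p|\,d\tau$ are $o(1)$, uniformly in $t_0$. We use a continuity argument, with $|s|\le2s_0$ and $|e|\le s_0$ among the hypotheses.

\emph{Case 1: $\eta_0\le\frac12$.} Assume also $\frac23\le|\eta|/\eta_0\le\frac43$. Then $|p|$ and $|q^2-\eps^2|$ are comparable to $\eps^2\eta_0$. So \eqref{eeq} gives $e=O(\eps)$ and $|\eta|/\eta_0=1+O(\eps)$. Also $q=O(\eps)$ and $\int|p|=O(\eps)$. This closes the argument.

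\emph{Case 2: $\eta_0>\frac12$.} Write $\eta=-\exp(-\eps\zeta)$. Then
\[
q=-\eps\coth(\eps\zeta/2),\qquad\dot\zeta=1+e,\qquad\zeta_0:=\zeta(t_0)=\xi-i\pi/\eps,
\]
with $-O(1)\le\xi\le\eps^{-1}\log2$. Put $L=\log(1/\eps)$, $\tau'=\pi/\eps-\tau$ and $d=\tau'+|\xi|+L$. Assume also
\begin{equation}\label{boot}
|\zeta-(\xi-i\tau')|\le cL,\qquad|\zeta|\ge\tfrac15\min(c,3)\,d .
\end{equation}
Both hold strictly at $\tau=0$. Below, constants that multiply $s_0$ do not depend on $s_0$ or $K$.

By \eqref{boot}, $|\zeta|$ is comparable to $d$ and $|\eps\zeta|\le4$. Hence $q=-2/\zeta+O(\eps^2d)$, and $|q^2-\eps^2|$ and $|p|$ are comparable to $d^{-2}$. In particular $q$, $p$ and $\int|p|\,d\tau$ are $O(1/L)$, and \eqref{seq} improves the hypothesis on $s$.

Since $F_2=c+O(s_0)$, we have $2F_2p^2\,dt=c(q^2-\eps^2)\,dq+O(s_0d^{-4})\,d\tau$. Integrating \eqref{eeq} and using $\eps d=O(1)$, we get $(q^2-\eps^2)e=\frac c3q^3+O(\eps^2d^{-1}+s_0d^{-3})$. Thus
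\[
e=-\frac{2c}{3\zeta}+O\Big(\eps^2d+\frac{s_0}d\Big)=o(1),
\]
and
\[
\frac d{dt}\Big(\zeta+\frac{2c}3\log\zeta\Big)=1+O\Big(\eps^2d+\frac{s_0}d+\frac1{d^2}\Big).
\]
Because $\Im\zeta$ increases with $\tau$, the argument of $\zeta$ changes by at most $2\pi$. Another integration gives
\begin{equation}\label{zeta}
\zeta=\xi-i\tau'+\frac{2c}3\log\frac{|\zeta_0|}{|\zeta|}+O(s_0L).
\end{equation}

The logarithm lies between $-O(1)$ and $L+O(1)$. For small $s_0$ this improves the first bound in \eqref{boot}. If $\tau'+|\xi|\ge L^2$, then $|\zeta|\ge(2^{-1/2}-o(1))d$. Otherwise $|\zeta|\le2L^2$, so the logarithm equals $(1+o(1))L$. Since $c>0$ and $\xi\ge-O(1)$, \eqref{zeta} then gives
\[
\sqrt2\,|\zeta|\ge\Re\zeta-\Im\zeta\ge|\xi|+\tau'+\tfrac c3L .
\]
In both situations the second bound in \eqref{boot} is improved. This proves (b).

\emph{Proof of (c).} Let $z^+(t)=z(t+i\pi/\eps)$ and $\Delta=z^+-\overline{z^+}$ for $t\ge0$. By \eqref{PD} at the limit point, for large $\Re t$ we have
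\[
z(t)=\Psi\big(C_1e^{-\eps t},(C_2+C_3t)e^{-t}\big),
\]
with $\Psi$ real-analytic and the $C_i$ real. The first argument is real on the line $\Im t=\pi/\eps$. Hence $\|\Delta\|:=\sup_{t\ge0}e^{t/2}|\Delta(t)|$ is finite.

Both $z^+$ and its conjugate solve \eqref{NF}, with $p,q=o(1)$. Integrate the equations for $\Delta p$ and $\Delta q$ from $+\infty$. Integrate the equation for $\Delta s$ from $t=0$, where $\Delta s=0$. This gives
\[
\|\Delta p\|\le o(1)\|\Delta\|,\qquad\|\Delta q\|\le2\|\Delta p\|,\qquad\|\Delta s\|\le O(1)\|\Delta p\|+o(1)\|\Delta\| .
\]
So $\Delta=0$, and $z$ is real on both edges of the half-strip.

By reflection, $z$ is $2\pi i/\eps$-periodic. It is thus a bounded holomorphic function of $e^{-\eps t}$ on the punctured disc, and the singularity at $0$ is removable. The set $\{p=0\}$ is invariant, so $p$ has no other zero. The zero at $0$ is simple because $\dot p/p\to-\eps$.
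\end{proof}

\subsection{Selection of the analytic solutions}

\begin{proposition}\label{many}
Part (ii) of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: The incoming data.} For $(\ga,g_0)$ near $(\ga_*,g_0^*)$, the regular solution meets $\{s=-s_0\}$ at a point $(-s_0,p_0,q_0)$. The functions $p_0,q_0$ are analytic and vanish at $(\ga_*,g_0^*)$. Up to that point we have $G>0$, $\ell<0$ and $\om_F<\om<\beta$, by \eqref{exp0} and continuous dependence.

If $\partial_{g_0}p_0$ vanished at $(\ga_*,g_0^*)$, the variation would be tangent to the surface of LPH solutions. Then $\partial_{g_0}m$ would be analytic at $y_*$, contrary to Lemma~\ref{trans}. So, writing $g_0=g_0^*\pm\sigma$ with the appropriate sign,
\[
p_0=-c_1\sigma+O(\sigma^2+|\ga-\ga_*|),\qquad q_0=O(\sigma+|\ga-\ga_*|),\qquad c_1>0 .
\]
Proposition~\ref{complex} thus applies for $C_0|\ga-\ga_*|<\sigma\le\sigma_0$, with $C_0$ large and $\sigma_0$ small. There $1/\eps$ is continuous in $\sigma$ and comparable to $\sigma^{-1/2}$.

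\emph{Step 2: Analytic crossings.} We have $s(i\pi/\eps)=-s_0e^{-i\pi/\eps}+o(1)$. Its imaginary part changes sign whenever $1/\eps$ traverses an interval $[2j+\frac34,2j+\frac54]$, $j\in\mathbb N$. Each such interval therefore yields a value of $\sigma$ for which Proposition~\ref{complex}(c) applies, with
\[
Z(-1)=(s_0,0,0)+o(1).
\]
At $\ga=\ga_*$ there are infinitely many such values. Otherwise there are at least $c_0|\ga-\ga_*|^{-1/2}$.

\emph{Step 3: Each crossing is a Yahil profile.} Write $Z=Z(\vartheta)$. Then $p$ has the sign of $-\vartheta$, so $s/p>0$ at $\vartheta=\pm1$. Each half of the curve is a forward orbit of \eqref{NF} starting from its endpoint, and
\[
\frac d{dt}\frac sp=-(1+q+pF_2)\frac sp+F_1,\qquad F_1=O(s_0).
\]
Hence $s/p\ge-O(s_0)$ throughout. By \eqref{GH}, $G/\vartheta$ is positive on $[-1,1]$, and $\ka=H/G\ge-O(s_0)$.

The first fact shows that $dX=-G\,d\vartheta/(\eps f\vartheta)$ never vanishes. So $Z$ is an analytic solution of \eqref{SS} with exactly one sonic point. The second fact, together with $2\om_d>a$, gives $\ell<0$ when $s_0$ is small. Also $\om_F<\om<\beta$ along $Z$. Finally, $(s_0,0,0)$ lies on the supersonic part of an LPH solution, hence in $\mathcal O$. So $Z(-1)\in\mathcal O$, and Lemma~\ref{right} applies.
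\end{proof}

\section{Bifurcation from the Friedman solution}\label{S6}

Let $N=\frac3{2a}$, so that $\ga=\ga_n$ exactly when $N=n$. Define new variables $\eta,J,x$ by
\[
g=\frac2{9\eta^3},\qquad J=\frac{\eta^3\om}{\om_F}=\frac1{6\pi\rho},\qquad S=\frac{\om_F^2}{x\eta^2J^k},
\]
and put $\theta=x\partial_x$. By \eqref{aut}, $\om\partial_X=\theta/N$ and $w=\theta\eta/(N\eta)$. So \eqref{mom} becomes
\begin{equation}\label{eta}
\theta\Big(\theta-\frac N3\Big)\eta-\frac{2N^2}9(\eta-\eta^{-2})+\frac{\eta^2}{2\ga}\partial_xJ^{-\ga}=0,\qquad J=\eta^2(\eta+2\theta\eta).
\end{equation}
The Friedman solution is $\eta=1$, with sonic point $x=1$. For $\eta=1+\phi$ the left side of \eqref{eta} is $\mathcal L_N\phi+Q(\phi)+\dots$, where, with $\mathcal D=3+2\theta$,
\[
\mathcal L_N\phi=(\theta-N)\big(\theta+\tfrac{2N}3\big)\phi-\tfrac12(\mathcal D\phi)_x,
\]
\[
Q(\phi)=\tfrac{2N^2}3\phi^2-\phi(\mathcal D\phi)_x-\tfrac12\big(\mathcal D(\phi^2)\big)_x+\tfrac{\ga+1}4\big((\mathcal D\phi)^2\big)_x .
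\]
In particular,
\begin{equation}\label{Lx}
\mathcal L_Nx^j=(j-N)(j+\tfrac{2N}3)x^j-j(j+\tfrac32)x^{j-1}.
\end{equation}
The solution of $\mathcal L_N\phi=0$ that is analytic at $0$ is ${}_2F_1(-N,\frac{2N}3;\frac52;x)$. For $N=n$ it is a multiple of a monic polynomial $P$ of degree $n$.

\begin{proposition}\label{bif}
For each $n\ge2$ there is an analytic curve $N=n+N_1\eps+\dots$, $\eta=1+\eps P+\eps^2\phi_2+\dots$ of solutions of \eqref{eta}. For small $\eps>0$ they are Yahil profiles that cross the sonic point with $\ka=\ka_2<\ka_1$. If $8n-3$ is prime, then $N_1\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Matching.} By \eqref{nuF}, $\nu:=\la/\om_F=\frac52+\frac N3$, which is not an integer at $N=n$. Lemma~\ref{BB} therefore gives analytic solutions with $\ka=\ka_2$ for $(N,\om_0)$ near $(n,\om_F)$. Match $(\eta,\eta_x)$ at $x=\frac12$ with the regular solutions. This gives two analytic equations in $(N,g_0,\om_0)$, solved by $(N,\frac29,\om_F)$ for every $N$.

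Their Jacobian in $(g_0,\om_0)$ is a nonzero multiple of the Wronskian of the two solutions of $\mathcal L_N\phi=0$ that are analytic at $0$ and at $1$. By Gauss's connection formula, this is a nonzero multiple of
\[
\frac{\Gamma(5/2)\,\Gamma(-\nu)}{\Gamma(-N)\,\Gamma(2N/3)},
\]
which has a simple zero at $N=n$. Bifurcation from a simple eigenvalue \cite{CR} gives the curve. For any fixed $x_1$, the solution is analytic in $(x,\eps)$ for $x\in[0,x_1]$ and small $\eps$.

\emph{Step 2: Global extension.} Choose $x_1>1$ so large that $\theta P>0$, $\theta^2P>0$ and $\beta x_1>9\om_F^2$ there. For small $\eps>0$ the solution has exactly one sonic point in $[0,x_1]$, satisfies $\om<\beta$, and lies in $\mathcal O$ at $x_1$. Lemma~\ref{right} applies.

\emph{Step 3: The slope.} At order $\eps^2$,
\[
\mathcal L_n\phi_2-N_1(\tfrac13\theta+\tfrac{4n}3)P+Q(P)=0 .
\]
The function $\phi_2$ is analytic near $[0,1]$, which contains both finite singular points of $\mathcal L_n$. So it is entire. Since infinity is a regular singular point, it is a polynomial.

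Define a linear functional on polynomials by $\Lambda(x^j)=\Lambda_j$, where $\Lambda_j=0$ for $j<n$, $\Lambda_n=1$, and
\[
\frac{\Lambda_j}{\Lambda_{j-1}}=\frac{3j(2j+3)}{2(j-n)(3j+2n)}\qquad(j>n).
\]
By \eqref{Lx}, $\Lambda\circ\mathcal L_n=0$. Hence
\[
\tfrac{5n}3N_1=\sum_{j=n}^{2n}Q_j\Lambda_j,\qquad\text{where }Q(P)=\sum Q_jx^j .
\]

Let $\mathfrak p=8n-3$ be prime. By \eqref{Lx}, the denominators of the coefficients of $P$ are prime to $\mathfrak p$, and so are those of the $Q_j$. For $n<j\le2n$, $\mathfrak p$ divides a factor in $\Lambda_j/\Lambda_{j-1}$ only when $j=2n-1$, where $3j+2n=\mathfrak p$. The sum therefore has $\mathfrak p$ in its denominator, and is nonzero, provided that
\[
R:=Q_{2n-1}+Q_{2n}\Lambda_{2n}/\Lambda_{2n-1}\not\equiv0\pmod{\mathfrak p}.
\]
The coefficient of $x^{n-1}$ in $P$ is $-\frac{3n(2n+3)}{2(5n-3)}$, and $Q_{2n}=\frac{2n^2}3$. So
\[
\frac Rn=-\frac{2n^2(2n+3)}{5n-3}-(6n+6)+\frac{\ga_n+1}2(2n+3)^2+\frac{4n+3}4 .
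\]
Modulo $\mathfrak p$ we have $n\equiv\frac38$ and $\ga_n\equiv0$. Thus $R/n\equiv\frac{15}{16}-\frac{33}4+\frac{225}{32}+\frac98=\frac{27}{32}\not\equiv0$.
\end{proof}

\section{Proof of the main theorem}\label{S7}

Part (ii) is Proposition~\ref{many}. Part (iii) follows from Proposition~\ref{bif}, because the profile of \cite{GHJS} crosses its sonic point with $\ka=\ka_1$, and there are infinitely many primes congruent to $5$ modulo $8$.

The profile of Proposition~\ref{hollow} has $\rho(0)=\frac3{4\pi}g_0<\frac1{6\pi}$. By \eqref{exp0} it has $\rho'>0$ for small $y>0$, so it violates \eqref{mono}. This proves the first two claims of (i).

It remains to show that $\cN(\frac65)\le2$. For $\ga=\frac65$ the energy is scale invariant, and its conservation gives an integral of \eqref{aut}. Indeed, by \eqref{aut} and \eqref{mom},
\[
\mathcal H=\tfrac12(\beta-\om)^2-g+\frac{5Sw}\om\qquad\text{satisfies}\qquad\mathcal H_X=-2\Big(1+\frac k\om\Big)\mathcal H .
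\]
On a regular solution $\mathcal H$ is bounded as $X\to-\infty$, so it vanishes identically. On $\Sigma$ we have $\mathcal H=\frac72(\om_0-\frac2{15})(\om_0-\frac{12}{35})$. At the sonic point of a Yahil profile, $\ka\ge0$ by \eqref{GX}.

At $\om_0=\frac{12}{35}$ we have $\Pi<0$, so only the root $\ka_1$ is admissible. At $\om_0=\frac2{15}=\om_F$ we have $\la/\ka_2=\frac{15}4$, so by Lemma~\ref{BB} the root $\ka_2$ gives only the Friedman solution, which violates \eqref{BC}. Two sonic data remain, and each determines at most one profile. \qed

\appendix
\section{Explicit inequalities}\label{App}

\subsection{Proof of Lemma~\ref{ineq1}}

Let $k\in[\frac19,\frac15]$, so that $a\in[\frac25,\frac23]$. The required inequalities are strict at $k=\frac15$, so they persist for slightly larger $k$.

(a) On $(0,\om_F]$ we have $D/\om^2\ge9(\ga+1)k\beta/(4a)>0.7>B$, so $\Pi_\om<0$. The inequality $\Pi(\om_-)>\la^2/4$ says that $\mathcal P$ has no real root $\ell$. Since $w=-a^2/12$ at $\om_-$, it is equivalent to
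\[
\frac{\om_-}a\Big(\frac{1+a-2a^2}3\Big)^2<(\ga+1)\,\frac{2a-a^2-3a^3+a^4-a^5/8}9 .
\]
The left side is at most $0.3\cdot0.36^2<0.039$. The last fraction is concave in $a$ and exceeds $0.02$ at both endpoints.

(b) For these $\om_0$ we have $2\om+k+6w>(1+a-2a^2)/3>0$ and $k\beta-2\om^2>(2-3a)(1+a)/9\ge0$. So all coefficients of $\mathcal P$, as a polynomial in $\ell$, are positive.

(c) The bracket equals $S_0=3k^2/(2+3k)^2$, and $\uo/\om_-=3k/\big((2+3k)(1-\frac a4)\big)<1$. We need $S_0(\uo/\om_-)^k<\om_-^2$. For $k\le0.18$ we have $S_0<0.0151$ and $\om_-^2>0.018$. For $0.18\le k\le0.2$,
\[
S_0(\uo/\om_-)^k<0.0178\cdot0.261^{0.18}<0.0141<0.0144\le\om_-^2 .
\]

\subsection{Proof of Lemma~\ref{ineq2}}

For $k\in[0.1,0.15]$ we have $A\ge0.775$, $C\le0.165$, $D\ge0.033$ and $0<\partial_kD<0.17$. Therefore
\[
(\Pi/\om)_\om=-A+C\om^{-2}-2D\om^{-3}\le-A+C^3/(27D^2)<0 .
\]
So $\Pi$ has a unique positive zero, and $\Pi_\om<0$ there. For $0.2\le\om\le1$ we have $\partial_k\Pi\le-1+0.17/\om<0$, so $\om_d$ decreases with $k$ while it lies in this range. Evaluating $\Pi$ gives
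\[
\begin{array}{c|cccc}
k&0.10&0.12&0.14&0.15\\\hline
\om_d\in&(0.56,0.57)&(0.45,0.46)&(0.34,0.35)&(0.29,0.30)
\end{array}
\]
Thus $(k,\om_d)$ lies in one of the three boxes in the table below, and $\frac a2<\om_d<\beta$.

Since $1/(\om-\uo)>1/\om$, we have $c+6\ge T_1^2T_2+T_3+T_1(2-T_4)$, where
\[
T_1=\frac\la{|\Pi_\om|},\qquad T_2=6A-\frac{2B}\om,\qquad T_3=\frac{2\la}b,\qquad T_4=\frac{2(2\om-a)^2}{\om b}.
\]
The function $-\Pi_\om=2A\om-B+D/\om^2$ is increasing in $k$ and convex in $\om$, so it is largest at a corner of each box. The function $T_4$ is increasing in $\om$. Bounding $\la$, $A$, $B$, $a$, $3\ga-1$ and $ka$ by their endpoint values gives:
\[
\begin{array}{cc|ccccc|c}
k&\om&|\Pi_\om|\le&T_1\ge&T_2\ge&T_3\ge&T_4\le&c+6\ge\\\hline
[0.10,0.12]&[0.45,0.57]&0.564&1.24&2.40&1.09&0.72&6.3\\{}
[0.12,0.14]&[0.34,0.46]&0.505&1.28&1.90&1.25&0.51&6.2\\{}
[0.14,0.15]&[0.29,0.35]&0.540&1.15&1.89&1.61&0.17&6.2
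\end{array}
\]
Hence $c>0$. \qed

\begin{thebibliography}{99}
\bibitem{Arn} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.
\bibitem{GHJ} Y. Guo, M. Had\v zi\'c, J. Jang, Larson-Penston self-similar gravitational collapse, \emph{Comm. Math. Phys.} 386 (2021), 1551--1601.
\bibitem{GHJS} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Gravitational collapse for polytropic gaseous stars: self-similar solutions, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 957--1066. Numbering follows arXiv:2107.12056 (July 2021).
\bibitem{GHJS2} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Nonlinear stability of the Larson-Penston collapse, arXiv:2509.12435.
\bibitem{Hun} C. Hunter, The collapse of unstable isothermal spheres, \emph{Astrophys. J.} 218 (1977), 834--845.
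\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, AMS, 2008.
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, \emph{From Gauss to Painlev\'e}, Vieweg, 1991.
\bibitem{Lar} R. B. Larson, Numerical calculations of the dynamics of a collapsing proto-star, \emph{Mon. Not. R. Astron. Soc.} 145 (1969), 271--295.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid I: smooth self-similar inviscid profiles, \emph{Ann. of Math.} 196 (2022), 567--778.
\bibitem{Nei} A. I. Neishtadt, Persistence of stability loss for dynamical bifurcations I, \emph{Differential Equations} 23 (1987), 1385--1391.
\bibitem{Pen} M. V. Penston, Dynamics of self-gravitating gaseous spheres III, \emph{Mon. Not. R. Astron. Soc.} 144 (1969), 425--448.
\bibitem{San1} E. Sandine, Hunter self-similar implosion profiles for the gravitational Euler-Poisson system, arXiv:2310.18870.
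\bibitem{San2} E. Sandine, Hunter-type implosion profiles for energy-supercritical polytropic equations of state, arXiv:2508.05817.
\bibitem{WS} A. Whitworth, D. Summers, Self-similar condensation of spherically symmetric self-gravitating isothermal gas clouds, \emph{Mon. Not. R. Astron. Soc.} 214 (1985), 1--25.
\bibitem{Yah} A. Yahil, Self-similar stellar collapse, \emph{Astrophys. J.} 265 (1983), 1047--1055.
\end{thebibliography}
\end{document}
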